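\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\B}{\mathbb B}
\newcommand{\CB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}
\title[Boundary nodal domains]{Boundary nodal domains of Robin and Neumann eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the nodal domains of Robin, Neumann and Dirichlet eigenfunctions which touch the boundary of a real analytic domain of dimension $n$. For a fixed boundary condition their number is $O(\lambda^{(n-1)/2}(\log\lambda)^{n-2})$, where $\lambda$ is the eigenvalue. The power of $\lambda$ is optimal. Up to the logarithm, this extends the planar theorem of Toth and Zelditch to all dimensions. The same bound holds for the number of nodal domains which meet an analytic hypersurface, and for the sum of the diameters of all nodal domains.
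\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded connected domain of dimension $n\geq2$ with real analytic boundary and outer unit normal $\nu$. We study real solutions $u\not\equiv0$ of the Robin eigenvalue problem
\begin{equation}\label{robin}
\left\{\begin{array}{rl}
-\triangle u=\lambda u &\mbox{in }\Omega,\medskip\\
\frac{\partial u}{\partial\nu}+\alpha u=0 &\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\alpha\in\R$. The choice $\alpha=0$ gives the Neumann problem. We also treat the Dirichlet problem
\begin{equation}\label{diri}
\left\{\begin{array}{rl}
-\triangle u=\lambda u &\mbox{in }\Omega,\medskip\\
u=0 &\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
for which we put $\alpha=0$ in all estimates. The main example is $\Omega\subset\R^n$. Throughout, however, $\Omega$ may be any relatively compact domain with analytic boundary in a real analytic Riemannian manifold $\mathcal M$, and $\partial\Omega$ may be empty. We measure the frequency of $u$ by
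\[
\Lambda=2+|\alpha|+\sqrt{|\lambda|}.
\]
The nodal set of $u$ is $Z=\{x\in\Omega\,|\,u(x)=0\}$, and the nodal domains are the connected components of $\Omega\setminus Z$. A subset of $\Omega$ \emph{touches the boundary} if its closure meets $\partial\Omega$.

The measure of the nodal set is by now well understood. Yau \cite{Y} conjectured that $H^{n-1}(Z)$ is comparable to $\sqrt\lambda$ on closed manifolds, and Donnelly and Fefferman \cite{DF} proved this for analytic metrics. For smooth metrics Logunov \cite{Lo,Lo1} obtained the lower bound and a polynomial upper bound. According to recent preprints, the linear upper bound holds on smooth surfaces \cite{OA1} but fails in higher dimensions \cite{OA2,XYZ}. For domains with boundary, sharp upper bounds can be found in \cite{DF1,Zh,LMNN,LTY}.

Much less is known about how the nodal pattern meets the boundary. For piecewise analytic plane domains, Toth and Zelditch \cite{TZ} proved that $O(\sqrt\lambda)$ nodal lines of a Neumann or Dirichlet eigenfunction touch the boundary. Hence only $O(\sqrt\lambda)$ nodal domains do so, whereas Courant's theorem allows $O(\lambda)$ nodal domains in total. Polterovich \cite{P} deduced Pleijel's theorem for free membranes from this estimate, and asked for an extension of his result to higher dimensions. L\'ena \cite{Le} pointed out that no analogue of the Toth--Zelditch estimate was available for $n\geq3$, and proved Pleijel's theorem by a method which avoids it. The case of a ball is discussed in \cite{HP}.

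In the plane, the number of boundary zeros is both a measure and a count. In higher dimensions these give two different problems. The first was solved by Zhu \cite{Zh}, who proved
\[
H^{n-2}(\{x\in\partial\Omega\,|\,u(x)=0\})\leq C\Lambda
\]
for the problem (\ref{robin}) in analytic domains. This bound says nothing about the number of nodal domains which touch the boundary, for which one expects the order $\Lambda^{n-1}$. Our main result solves this second problem up to a logarithm.

\begin{theorem}\label{th1}
Let $u$ be an eigenfunction in (\ref{robin}) or (\ref{diri}). The number of nodal domains of $u$ which touch the boundary is at most
\begin{equation}\label{main}
C\Lambda^{n-1}(\log\Lambda)^{n-2},
\end{equation}
where $C$ depends only on the real analytic domain $\Omega$.
\end{theorem}

The exponent $n-1$ is attained in the ball; see Remark \ref{sharp} in Section 5. By Weyl's law, at most $Ck^{1-1/n}(\log k)^{n-2}$ nodal domains of the $k$th Neumann or Dirichlet eigenfunction touch the boundary, for $k\geq 2$. We also obtain the statement in the form given by Toth and Zelditch.

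\begin{corollary}\label{cor1}
The number of connected components of $Z$ which touch the boundary is at most $C\Lambda^{n-1}(\log\Lambda)^{n-2}$.
\end{corollary}

Let us describe the difficulty and the proof. When $n=2$ one counts the zeros of the boundary values by Jensen's formula. In two or more variables, the growth of an analytic function does not control the number of components of its zero set. For instance, the functions $x_1^2-e^{-k^2}\sin kx_2$ converge to $x_1^2$ locally uniformly in $\C^2$, and yet they are negative on about $k/\pi$ separate ovals in the unit disc. We therefore do not count on $\partial\Omega$. We first show that $|u|$ cannot be too small throughout a nodal domain near any point of its closure. A barrier then carries this lower bound to a hypersurface parallel to $\partial\Omega$, which is locally the same for all nodal domains. On that hypersurface every nodal domain under consideration produces a critical point which survives perturbations of size $\Lambda^{-C\Lambda}$. Such critical points can be counted by a complex Monge--Amp\`ere integral.

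The method applies to interior hypersurfaces as well. For a set $E\subset\mathcal M$ we write $E_r=\{x\in\Omega\,|\,\dist(x,E)<r\}$.

\begin{theorem}\label{th2}
Let $u$ be an eigenfunction in (\ref{robin}) or (\ref{diri}), and let $S\subset\mathcal M$ be a compact embedded hypersurface without boundary.
\begin{enumerate}
\item[(i)] If $S$ is real analytic, for example $S=\partial\Omega$, then for every $r>0$ the number of nodal domains which meet $S_r$ is at most
\[
Cr\Lambda^n+C\Lambda^{n-1}(\log\Lambda)^{n-2}.
\]
\item[(ii)] If $S$ is only $C^\infty$, then for every $\varepsilon>0$ the number of nodal domains which meet $S$ is at most $C_\varepsilon\Lambda^{n-1+\varepsilon}$.
\end{enumerate}
The constant $C$ depends only on $\Omega$ and $S$, and $C_\varepsilon$ depends also on $\varepsilon$.
\end{theorem}

Theorem \ref{th2} is a local Courant theorem for hypersurfaces. The closest earlier result is due to Chanillo, Logunov, Malinnikova and Mangoubi \cite{CLMM}. On closed manifolds with $C^1$ metrics, they proved that at most $Cr^n\Lambda^n+C\Lambda^{n-1}$ nodal domains meet a ball of radius $r$. Covering a hypersurface by balls and choosing the best radius, $r=\Lambda^{-1/n}$, gives the exponent $n-\frac1n$. Theorem \ref{th2} lowers it to $n-1$ for analytic metrics. Part (i) has the optimal order $r\Lambda^n$, with no loss, as soon as $r\geq\Lambda^{-1}(\log\Lambda)^{n-2}$.

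By integrating over families of hypersurfaces, we obtain a global inequality.

\begin{theorem}\label{th3}
Let $u$ be an eigenfunction in (\ref{robin}) or (\ref{diri}). Then
\begin{equation}\label{diam}
\sum_D\diam D\leq C\Lambda^{n-1}(\log\Lambda)^{n-2},
\end{equation}
where the sum is over all nodal domains of $u$ and $C$ depends only on $\Omega$.
\end{theorem}

For $n=2$ this follows from the Donnelly--Fefferman bound for the nodal length. For $n\geq3$ a long thin nodal domain can have very small surface area, so a bound for $H^{n-1}(Z)$ does not give (\ref{diam}). Theorem \ref{th3} shows that if $u$ has at least $c\Lambda^n$ nodal domains, then all but $o(\Lambda^n)$ of them have diameter at most $\Lambda^{-1}(\log\Lambda)^{n-1}$. It also gives a local Courant theorem for arbitrary sets.

\begin{corollary}\label{cor2}
For every set $E\subset\Omega$ and every $r>0$, the number of nodal domains which meet $E$ is at most
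\[
C\Lambda^n|E_r|+Cr^{-1}\Lambda^{n-1}(\log\Lambda)^{n-2},
\]
where $C$ depends only on $\Omega$.
\end{corollary}

We add two comments on these results.

\begin{remark}
For $n\geq3$ we do not know whether the logarithm in (\ref{main}) and (\ref{diam}) can be removed. It comes from nodal domains which approach the hypersurface only where $|u|$ is much smaller than $e^{-C\Lambda}\sup|u|$. The proof uses the analyticity of the whole boundary. It does not cover corners, which are allowed in \cite{TZ}, or boundaries which are merely smooth.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. The lifting which removes $\alpha$ and $\lambda$, and the lower bound for Cauchy data, are used as in \cite{Lin,Zh}. Proposition \ref{pro1} sets a growth lemma in narrow domains against a Remez inequality. This idea goes back to \cite{DF2} and was developed in \cite{Ma,CLMM}; we give an energy version which holds up to the boundary. The idea of counting only those components on which a function exceeds a threshold is taken from \cite{BPP,BPS}. Our counting estimate combines it with the Chern--Levine--Nirenberg inequality \cite{CLN} and with an average over values, a familiar device in the transcendental B\'ezout problem \cite{Ca}.
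\end{remark}

The paper is organized as follows. Section 2 collects the consequences of analytic continuation. In Section 3 we prove the lower bound on a single nodal domain. In Section 4 we count the nodal domains which meet a thin slab. The theorems and their corollaries are deduced in Section 5, where we also discuss sharpness. Section 6 contains the proof of the counting estimate for analytic functions. Two standard lemmas are proved in the appendix. The letters $C$ and $c$ stand for positive constants which are independent of $u$, $\alpha$ and $\lambda$ and may change between occurrences.

\section{Preliminary}

We normalize $\sup_\Omega|u|=1$. All arguments use only the inequality $\Lambda\geq2+|\alpha|+\sqrt{|\lambda|}$, and adding a constant to $\Lambda$ affects only the constants in the theorems. We may therefore assume that $\Lambda$ is larger than any given constant depending on the geometry.

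We write $\B_r$ and $\CB_r$ for the real and the complex ball of radius $r$ centered at the origin, and $x=(x',x_n)$. The Riemannian ball is denoted by $B(p,r)$, and $|E|$ is the volume of $E$. The following two lemmas are proved in the appendix.

\begin{lemma}\label{ext}
Fix analytic coordinates centered at a point of $\overline\Omega$. There exist $\rho>0$ and $C$ such that, for every eigenfunction $u$, the restriction of $u$ to $\Omega\cap\B_\rho$ extends holomorphically to $\CB_\rho$, with $|u|\leq e^{C\Lambda}$ there.
\end{lemma}

\begin{lemma}\label{cartan}
Let $f$ be holomorphic in $\CB_{12}\subset\C^n$ with $|f|\leq1$. Assume that $|f(a)|\geq e^{-N}$ for some $a\in\B_1$ and $N\geq1$. Then
\[
|\{x\in\B_1\,|\,|f(x)|\leq\epsilon\}|\leq C(n)\,\epsilon^{1/N}\qquad\mbox{for all }\epsilon>0.
\]
\end{lemma}

An analytic chart with coordinates $x\in\B_{50}$ is called \emph{admissible with constant $K$} if the following conditions hold for every eigenfunction $u$.
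\begin{enumerate}
\item[(A1)] The matrices $(g_{ij})$ and $(g^{ij})$ of the metric have $C^1$ norm at most $K$.
\item[(A2)] The restriction of $u$ to $\Omega\cap\B_{50}$ has a holomorphic extension to $\CB_{50}$, still denoted by $u$, with $|u|\leq e^{K\Lambda}$. It is real and satisfies $-\triangle u=\lambda u$ in $\B_{50}$.
\item[(A3)] $|\{x\in\B_4\,|\,|u(x)|\leq\epsilon\}|\leq K\epsilon^{1/(K\Lambda)}$ for $0<\epsilon\leq1$.
\end{enumerate}

\begin{lemma}\label{remez}
Every analytic chart centered at a point of $\overline\Omega$ becomes admissible after a dilation. Moreover, there exist $c_0>0$ and $A\geq1$, depending only on $\Omega$, such that
\begin{equation}\label{rem}
\int_Eu^2\geq(c_0|E|)^{A\Lambda}\qquad\mbox{for every measurable }E\subset\Omega.
\end{equation}
\end{lemma}

\begin{proof}
After a dilation, (A1) is clear and (A2) follows from Lemma \ref{ext} and the identity theorem. If $\sup_{\B_4}|u|\geq e^{-C\Lambda}$ in such a chart, then Lemma \ref{cartan}, applied to $e^{-K\Lambda}u(4z)$, gives (A3) with a larger $K$. Conversely, (A3) implies $\sup_U|u|\geq e^{-C_U\Lambda}$ for each fixed nonempty open set $U\subset\B_4$.

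Cover $\overline\Omega$ by the balls $\B_4$ of finitely many such charts, including the given one. One of these balls contains a point where $|u|=1$. By the previous paragraph, (A3) passes from one ball to any other which overlaps it inside $\Omega$. Since $\Omega$ is connected, (A3) holds in all the charts.

Summing over the charts, we find
\[
|\{x\in\Omega\,|\,|u|\leq\epsilon\}|\leq C\epsilon^{1/(C\Lambda)},
\]
where we may take $C\geq1+|\Omega|$. For $\epsilon=(|E|/2C)^{C\Lambda}$, we have $|u|>\epsilon$ on at least half of $E$. This gives (\ref{rem}).
\end{proof}

We shall need slices on which $u$ is not too small. They come from the stability of the Cauchy problem, in the following form; see \cite[Lemma 4.3]{Lin} and \cite[Theorem 1.7]{ARRV}. Let $q$ be a cube and $F$ one of its faces. Let $v\in C^1(\overline q)$ solve $\operatorname{div}(a\nabla v)=0$, where $a$ is symmetric, Lipschitz and uniformly elliptic. If $|v|\leq1$ in $q$ and $|v|+|\nabla v|\leq\delta\leq1$ on $F$, then
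\begin{equation}\label{cauchy}
\sup_{\frac12q}|v|\leq C\delta^{\gamma}.
\end{equation}
Here $\frac12q$ is the concentric cube of half the size. The constants $C$ and $\gamma>0$ depend only on the dimension, the size of $q$, and the ellipticity and Lipschitz constants of $a$.

From now on we fix
\[
h=\Lambda^{-2}.
\]

\begin{lemma}\label{slices}
Fix an admissible chart and $|s|\leq1$. There exist $h_+,h_-\in(h,2h)$ such that
\[
\sup_{|x'|<2}|u(x',s\pm h_\pm)|\geq e^{-C\Lambda},
\]
where $C$ depends only on $n$ and $K$.
\end{lemma}

\begin{proof}
By (A2) and Cauchy's estimates, $|u|+|\nabla u|+|\nabla^2u|\leq e^{C\Lambda}$ in $\B_4$. Let $\delta$ be the maximum of $|u|+|\nabla u|$ on $\{|x'|\leq1,\ x_n=s\}$, and let $p$ be a point where it is attained. We claim that $\delta\geq e^{-C\Lambda}$. To prove this we may assume $\delta\leq1$.

The function $v(x,t)=\cosh(\sqrt\lambda\,t)u(x)$ is real for either sign of $\lambda$, and it is harmonic for the product metric. We apply (\ref{cauchy}) to $e^{-C\Lambda}v$ in the cube
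\[
q=(-\tfrac1n,\tfrac1n)^{n-1}\times(s,s+\tfrac2n)\times(-\tfrac1n,\tfrac1n),
\]
with $F$ the face $x_n=s$. Taking $t=0$, we see that $|u|\leq e^{C\Lambda}\delta^\gamma$ on a cube of fixed size in $\B_4$. The claim now follows from (A3).

By Taylor's formula, a step of length $e^{-C\Lambda}<h$ from $p$, in one of the directions $\pm\nabla u(p)$, leads to a point where $|u|\geq e^{-C'\Lambda}$. (If $\nabla u(p)=0$, we take $p$ itself.) Hence Lemma \ref{cartan} applies to $e^{-K\Lambda}u(p+3hz)$ with $N=C\Lambda$. It shows that, for $C''$ large, the set $\{|u|\leq e^{-C''\Lambda}\}$ fills an arbitrarily small fraction of $p+\B_{3h}$. Each of the two cylinders
\[
\{|x'-p'|<h,\ \ h<\pm(x_n-s)<2h\}
\]
fills a fixed fraction of this ball. So each contains a point where $|u|>e^{-C''\Lambda}$, and the heights of these two points define $h_\pm$.
\end{proof}

\section{Lower bounds on a single nodal domain}

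In this section we show that the doubling-type lower bound $r^{C\Lambda}$ holds on each nodal domain separately. We begin with an energy inequality.

\begin{lemma}\label{energy}
Let $D$ be a nodal domain and $w=u\mathbf 1_D$. For every Lipschitz function $\eta$ on $\Omega$,
\begin{equation}\label{en}
\int_\Omega\eta^2w^2\leq C\,|D\cap\{\eta\neq0\}|^{2/n}\int_\Omega(|\nabla\eta|^2+\Lambda^2\eta^2)w^2.
\end{equation}
In particular,
\begin{equation}\label{fk}
|D|\geq c\Lambda^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
Since $u\in C^1(\overline\Omega)$ vanishes on $\partial D\cap\Omega$, the function $w$ is Lipschitz and $\nabla w=\mathbf 1_D\nabla u$ almost everywhere. Testing the equation with $\eta^2w$ gives
\[
\int_\Omega|\nabla(\eta w)|^2=\int_\Omega(|\nabla\eta|^2+\lambda\eta^2)w^2-\alpha\int_{\partial\Omega}\eta^2w^2.
\]
There is no boundary term in the Dirichlet case. By the trace inequality $\int_{\partial\Omega}f^2\leq C\|f\|_{L^2}\|f\|_{H^1}$, the boundary term can be absorbed, and
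\[
\|\eta w\|_{H^1}^2\leq C\int_\Omega(|\nabla\eta|^2+\Lambda^2\eta^2)w^2.
\]
The embedding $W^{1,\frac{2n}{n+2}}(\Omega)\subset L^2(\Omega)$ and H\"older's inequality give
\[
\|f\|_{L^2}\leq C|\{f\neq0\}|^{1/n}\|f\|_{H^1}.
\]
With $f=\eta w$ this proves (\ref{en}). Taking $\eta=1$ gives (\ref{fk}).
\end{proof}

Thus $u$ has at most $C\Lambda^n$ nodal domains.

\begin{proposition}\label{pro1}
Let $D$ be a nodal domain, $p\in\overline D$ and $0<r\leq\Lambda^{-1}$. Then
\begin{equation}\label{height}
\sup_{D\cap B(p,r)}|u|\geq r^{C\Lambda},
\end{equation}
where $C$ depends only on $\Omega$.
\end{proposition}

\begin{proof}
After moving $p$ slightly and halving $r$, we may assume that $p\in D$. Set
\[
V(t)=|D\cap B(p,t)|,\qquad I(t)=\int_{D\cap B(p,t)}u^2,\qquad k=\lceil nA\Lambda\rceil,
\]
where $A$ is the constant in (\ref{rem}).

Let $t\leq r$ and $t_i=\frac t2+\frac{it}{2k}$ for $0\leq i\leq k$. Take $\eta$ equal to $1$ on $B(p,t_i)$ and to $0$ outside $B(p,t_{i+1})$, with $|\nabla\eta|\leq2k/t$. Since $\Lambda\leq1/t$, the inequality (\ref{en}) gives
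\[
I(t_i)\leq C_1k^2\Big(\frac{V(t)}{t^n}\Big)^{2/n}I(t_{i+1}).
\]
Put $\theta=(eC_1k^2)^{-n/2}$, which is comparable to $\Lambda^{-n}$. Multiplying these $k$ inequalities, we obtain
\begin{equation}\label{growth}
I(t)\geq e^kI(t/2)\qquad\mbox{whenever }V(t)\leq\theta t^n.
\end{equation}

As $t\to0$, the ratio $V(t)/t^n$ tends to the volume of the unit ball, which is larger than $\theta$. So there is a least integer $j\geq0$ with $V(2^{-j}r)>\theta(2^{-j}r)^n$. We use (\ref{growth}) at the $j$ larger scales and (\ref{rem}) at the scale $2^{-j}r$. Since $e^k\geq2^{nA\Lambda}$,
\[
I(r)\geq e^{kj}I(2^{-j}r)\geq e^{kj}\big(c_0\theta\,2^{-jn}r^n\big)^{A\Lambda}\geq(c_0\theta r^n)^{A\Lambda}.
\]
Finally $\theta\geq cr^n$ and $r\leq\frac12$, so the last expression is at least $r^{C\Lambda}$. This implies (\ref{height}).
\end{proof}

\section{Nodal domains meeting a thin slab}

We need the following counting estimate, which involves no differential equation. Its proof is postponed to Section 6.

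\begin{proposition}\label{pro2}
Let $m\geq1$. Let $f$ be holomorphic in $\CB_{11}\subset\C^m$ and real on $\B_{11}$, with
\[
|f|\leq1\quad\mbox{in }\CB_{11},\qquad\sup_{\B_2}|f|\geq e^{-N},
\]
where $N\geq1$. For $0<\epsilon\leq1$, the number of connected components of $\{x\in\B_3\,|\,f(x)\neq0\}$ which contain a point of $\B_2$ where $|f|\geq\epsilon$ is at most
\[
C(m)\,N\Big(\log\frac2\epsilon\Big)^{m-1}.
\]
\end{proposition}

By a \emph{Fermi chart} for an analytic hypersurface we mean a dilate of Fermi coordinates, which are analytic. In such a chart the distance to the hypersurface is a constant multiple of $|x_n|$. For the hypersurface $\partial\Omega$ we arrange that $\Omega=\{x_n>0\}$ in the chart. Then $\partial_\nu=-\sqrt{g^{nn}}\,\partial_n$ on $\{x_n=0\}$.

All our theorems follow from the next proposition. Recall that $h=\Lambda^{-2}$.

\begin{proposition}\label{pro3}
Fix an admissible chart with constant $K$, and let $|s|\leq1$. Consider either of the following families.
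\begin{enumerate}
\item[(a)] The nodal domains which do not touch the boundary and which meet the slab $\{|x'|<1,\ |x_n-s|\leq h/2\}$.
\item[(b)] If the chart is a Fermi chart for $\partial\Omega$ and $s=0$, the nodal domains whose closures meet $\{|x'|<1,\ x_n=0\}$.
\end{enumerate}
The family has at most $C\Lambda^{n-1}(\log\Lambda)^{n-2}$ members, where $C$ depends only on $\Omega$ and $K$.
\end{proposition}

\begin{proof}
Let $h_\pm$ be given by Lemma \ref{slices}. These numbers are the same for all members of the family.

\medskip
\emph{Step 1.} We show that every member $D$ contains a point $x_*$ with
\begin{equation}\label{exit}
|x_*'|<2,\qquad(x_*)_n\in\{s+h_+,\,s-h_-\},\qquad|u(x_*)|\geq\Lambda^{-C\Lambda},
\end{equation}
and that in case (b) the height is $h_+$.

We may assume that $u>0$ in $D$. Choose a point $p\in\overline D$ in the slab in case (a), and on $\{|x'|<1,\ x_n=0\}$ in case (b). Let
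\begin{align*}
Q&=\{|x'-p'|<1,\ \ s-h_-<x_n<s+h_+\}&&\mbox{in case (a)},\\
Q&=\{|x'-p'|<1,\ \ 0<x_n<h_+\}&&\mbox{in case (b)}.
\end{align*}
By Proposition \ref{pro1} with $r=ch$, there is a point $y\in D$ with $|y-p|<h/2$ and $u(y)\geq\Lambda^{-C_2\Lambda}$. In both cases $y\in Q$.

We introduce the barrier
\[
\psi(x)=\cos\Big(\frac{x_n-s+h}{3h}\Big)\,e^{\kappa|x'-p'|^2},\qquad\kappa=\Lambda^{3/2}.
\]
On $\overline Q$ the argument of the cosine lies in $[-\frac13,1]$. Therefore $\psi\geq\frac12$ on $\overline Q$, and $\psi\geq\frac12e^\kappa$ on the lateral boundary $\{|x'-p'|=1\}$. Also $\psi(y)\leq e^{\kappa h^2}\leq2$. By (A1), for large $\Lambda$,
\begin{equation}\label{super}
\frac{\triangle\psi+\lambda\psi}{\psi}\leq-\frac{g^{nn}}{9h^2}+C\Big(\frac\kappa h+\kappa^2\Big)+\Lambda^2\leq-c\Lambda^4+C\Lambda^{7/2}<0\quad\mbox{in }Q.
\end{equation}
In case (b) we have in addition
\begin{equation}\label{superb}
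\frac{\partial_\nu\psi+\alpha\psi}{\psi}=\sqrt{g^{nn}}\,\frac{\tan(1/3)}{3h}+\alpha>0\qquad\mbox{on }\{x_n=0\}.
\end{equation}

Let $M$ be the maximum of $u/\psi$ on the closure of $D\cap Q$, attained at $x_*$. Then
\[
M\geq\tfrac12\Lambda^{-C_2\Lambda},\qquad u(x_*)\geq M/2>0.
\]
The function $\varphi=M\psi-u$ is nonnegative on $D\cap Q$ and vanishes at $x_*$. We exclude three positions of $x_*$.

First, $x_*$ is not on the lateral boundary. There $u/\psi\leq2e^{-\Lambda^{3/2}}$, which is less than $M$ for large $\Lambda$.

Second, $x_*\notin Q$. Otherwise $x_*\in\Omega$, because $\overline D\subset\Omega$ in case (a) and $Q\subset\Omega$ in case (b). As $u(x_*)>0$, it follows that $x_*\in D$. Thus $x_*$ is an interior minimum of $\varphi$. But (\ref{super}) gives $\triangle\varphi(x_*)<-\lambda\varphi(x_*)=0$.

Third, in case (b) the point $x_*$ is not on the bottom $\{x_n=0\}$. For the Dirichlet problem this is clear, since $u(x_*)>0$. For the Robin problem, $u$ would be positive on a small half ball around $x_*$. This half ball is connected and meets $D$, so it lies in $D\cap Q$. Hence $\partial_\nu\varphi(x_*)\leq0$. But (\ref{superb}) and the boundary condition give $\partial_\nu\varphi(x_*)>-\alpha\varphi(x_*)=0$.

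So $x_*$ lies on the top of $Q$ or, in case (a), on its bottom. In either case $x_*\in\Omega$, and hence $x_*\in D$. This proves (\ref{exit}).

\medskip
\emph{Step 2.} We apply Proposition \ref{pro2}, with $m=n-1$, to the functions
\[
f_\pm(z')=e^{-K\Lambda}u(z',s\pm h_\pm).
\]
By (A2) and Lemma \ref{slices}, its hypotheses hold with $N=C\Lambda$.

Let $D$ be a member of the family, let $x_*$ be its point in (\ref{exit}), and take the corresponding sign. Let $G$ be the component of $\{x'\in\B_3\,|\,f_\pm\neq0\}$ which contains $x_*'$. The set $G\times\{s\pm h_\pm\}$ is connected, meets $D$, and contains no zero of $u$. It is therefore contained in $D$. Indeed, in case (b) it lies in $\Omega$, and in case (a) the function $u$ vanishes on the whole of $\partial D$.

Consequently, different members with the same sign give different components $G$. Each of these contains a point of $\B_2$ where $|f_\pm|\geq\epsilon=\Lambda^{-C\Lambda}$. The number of members is thus at most $C\Lambda(\Lambda\log\Lambda)^{n-2}$.
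\end{proof}

\section{Boundary nodal domains, hypersurfaces and diameters}

We now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{remez} and compactness, $\partial\Omega$ is covered by the sets $\{|x'|<1,\ x_n=0\}$ of finitely many admissible Fermi charts. Apply Proposition \ref{pro3}(b) in each of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The analytic set $Z$ is locally connected. So its components $Z_i$ form a locally finite family of closed subsets of $\Omega$, and they have pairwise disjoint connected open neighborhoods $U_i\subset\Omega$. The sets $U_i$ and the nodal domains form a cover of $\Omega$ by connected open sets without triple intersections. Its nerve $\Gamma$ is a graph, and the natural map $\pi_1(\Omega)\to\pi_1(\Gamma)$ is onto. Hence every finite subgraph of $\Gamma$ has first Betti number at most $b_1(\Omega)$.

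By the strong maximum principle, $u$ takes both signs near each of its zeros in $\Omega$. Since there are finitely many nodal domains, each point of $Z$ lies in the closures of a positive and a negative nodal domain. Suppose that $Z_i$ touches the boundary, and take a sequence in $Z_i$ converging to a boundary point. Along a subsequence, the two nodal domains are constant. Thus $U_i$ is joined in $\Gamma$ to two different nodal domains which touch the boundary.

Let $b$ be the number of nodal domains which touch the boundary. Any $a$ components of $Z$ which touch the boundary give a subgraph with $a+b$ vertices and $2a$ edges. Therefore $a-b\leq b_1(\Omega)$, and Theorem \ref{th1} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Theorem \ref{th1}, it is enough to count nodal domains which do not touch the boundary.

(i) Cover $S\cap\overline\Omega$ by the balls $\B_1$ of finitely many admissible Fermi charts for $S$. There is $r_0>0$ such that, for $r\leq r_0$, these balls also cover
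\[
\Sigma_r=\{x\in\overline\Omega\,|\,\dist(x,S)=r\}.
\]
In each ball, $\Sigma_r$ lies in two hyperplanes $x_n=\pm s$ with $|s|\leq1$. A nodal domain which meets $S_r$ either is contained in $S_r$ or meets $\Sigma_r$. By (\ref{fk}) there are at most $Cr\Lambda^n$ domains of the first kind. Those of the second kind are counted by Proposition \ref{pro3}(a). For $r>r_0$ the claim follows directly from (\ref{fk}).

(ii) Fix an integer $k\geq2$ and a point of $S\cap\overline\Omega$. Take an admissible chart centered at this point in which $S$ is locally a graph $x_n=\phi(x')$. Let $P_q$ be the Taylor polynomial of $\phi$ of degree $k-1$ at $q$, and set
\[
\Phi_q(y)=\big(q+\rho y',\ P_q(q+\rho y')+\rho y_n\big),\qquad|q|\leq\rho.
\]
We fix $\rho>0$, depending on $k$ and $\phi$, so small that $\Phi_q(\CB_{50})\subset\CB_4$ for all these $q$. The maps $\Phi_q$ have Jacobian $\rho^n$. They and their inverses have derivatives bounded uniformly in $q$. Hence the coordinates $y$ inherit (A1)--(A3), with a constant independent of $q$.

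Let $t=c\Lambda^{-2/k}$ with $c$ small. By Taylor's formula, the part of the graph over $\{|x'-q|<t\}$ lies in the slab $\{|y'|<1,\ |y_n|\leq h/2\}$. The graph over $\{|x'|\leq\rho\}$ is covered by $Ct^{1-n}$ such parts. Proposition \ref{pro3}(a) and the compactness of $S\cap\overline\Omega$ give the bound
\[
C_k\Lambda^{2(n-1)/k}\Lambda^{n-1}(\log\Lambda)^{n-2}.
\]
It remains to take $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The nodal domains which touch the boundary contribute at most $\diam\Omega$ times the bound (\ref{main}). Let $\mathcal D$ be the family of the remaining ones. Cover $\overline\Omega$ by the balls $\B_{1/2}$ of finitely many admissible charts. In each chart, let $\ell_i(D)$ be the Lebesgue measure of the projection of $D\cap\B_1$ to the $x_i$-axis. We claim that
\begin{equation}\label{widths}
\diam D\leq C\sum_{\mathrm{charts}}\ \sum_{i=1}^n\ell_i(D).
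\end{equation}
Choose a chart in which $D$ meets $\B_{1/2}$. If $D\subset\B_1$, its projections are intervals and (\ref{widths}) is clear. Otherwise $D$ contains a path from $\B_{1/2}$ to $\partial\B_1$. Then $\sum_i\ell_i(D)\geq\frac12$, and (\ref{widths}) holds again.

A permutation of the coordinates preserves admissibility. So Proposition \ref{pro3}(a) gives
\[
\sum_{D\in\mathcal D}\ell_i(D)=\int_{-1}^1\sharp\{D\in\mathcal D\,|\,D\cap\B_1\cap\{x_i=s\}\neq\emptyset\}\,ds\leq C\Lambda^{n-1}(\log\Lambda)^{n-2}.
\]
Together with (\ref{widths}), this proves (\ref{diam}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
A nodal domain which meets $E$ and has diameter less than $r$ is contained in $E_r$. Such domains are counted by (\ref{fk}), and the others by (\ref{diam}).
\end{proof}

We end this section with the examples which show that the powers of $\Lambda$ are optimal.

\begin{remark}\label{sharp}
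Let $\Omega$ be the unit ball in $\R^n$, with any fixed one of our boundary conditions. In spherical coordinates, consider
\[
Y=\cos(k\theta_1)\prod_{j=2}^{n-1}(\sin\theta_j)^{(j-1)k}\,C_k^{\left((j-1)(k+\frac12)\right)}(\cos\theta_j),
\]
where $C_k^{(\mu)}$ is the Gegenbauer polynomial of degree $k$. This is a spherical harmonic of degree $(n-1)k$, and it has $2k(k+1)^{n-2}$ nodal domains on the sphere.

Let $u=R(r)Y$ be the lowest eigenfunction with this angular part. Then $R>0$ on $(0,1)$. A radial test function supported in $[\frac12,\frac34]$ shows that $\lambda\leq Ck^2$. The trace inequality gives $\lambda\geq-C(1+\alpha^2)$. Thus $\Lambda\leq Ck$. The nodal domains of $u$ are the cones over those of $Y$. There are at least $c\Lambda^{n-1}$ of them. Each touches the boundary, meets the sphere $\{r=\frac12\}$, and has diameter at least $1$. Hence the exponent $n-1$ cannot be lowered in Theorems \ref{th1}, \ref{th2} and \ref{th3}.

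The term $r\Lambda^n$ in Theorem \ref{th2} is attained on the flat torus $\R^n/\mathbb Z^n$ by $u=\prod_j\sin(2\pi kx_j)$ and $S=\{x_1=0\}$.
\end{remark}

\section{The counting estimate}

This section is devoted to Proposition \ref{pro2}. We normalize $dd^c$ so that $dd^c\log|w|$ is the unit point mass at $0\in\C$. We use the Chern--Levine--Nirenberg inequality \cite{CLN} in the form in which one factor is measured in $L^1$. If $v_1,\dots,v_m$ are smooth and plurisubharmonic near $\overline{\CB_4}\subset\C^m$, then
\begin{equation}\label{cln}
\int_{\CB_3}dd^cv_1\wedge\dots\wedge dd^cv_m\leq C\|v_1\|_{L^1(\CB_4)}\prod_{j=2}^m\|v_j\|_{L^\infty(\CB_4)}.
\end{equation}

We recall the short proof. Let $\beta=dd^c|z|^2$, $T_0=1$ and $T_j=T_{j-1}\wedge dd^cv_j$. Choose concentric balls $\CB_3=U_m\Subset\dots\Subset U_0=\CB_4$, and nonnegative cut-off functions $\chi_j\in C_0^\infty(U_{j-1})$ equal to $1$ on $U_j$. The forms $T_j$ are closed and positive, and $-C\beta\leq dd^c\chi_j\leq C\beta$. Integration by parts therefore gives
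\[
\int_{U_j}T_j\wedge\beta^{m-j}\leq\int v_j\,dd^c\chi_j\wedge T_{j-1}\wedge\beta^{m-j}\leq C\int_{U_{j-1}}|v_j|\,T_{j-1}\wedge\beta^{m-j+1}.
\]
Using this for $j=m,\dots,1$ proves (\ref{cln}).

\begin{proof}[Proof of Proposition \ref{pro2}]
Let $G_1,\dots,G_L$ be distinct components of the kind described in the proposition. We have to bound $L$. Set
\[
\phi(z)=\Big(9-\sum_{j=1}^mz_j^2\Big)f(z),\qquad F=(F_1,\dots,F_m)=\nabla\phi,\qquad\delta=\frac{\epsilon}{2\sqrt m}.
\]
By Cauchy's estimates, $|F|\leq C$ in $\CB_{10}$.

\medskip
\emph{Step 1. Stable critical points.} The function $\phi$ vanishes on $\partial G_l$, and $|\phi|\geq5\epsilon$ at some point of $G_l$. Let $\sigma=\pm1$ be the sign of $\phi$ in $G_l$. For $y\in[-\delta,\delta]^m$ we have $|y\cdot x|\leq\frac32\epsilon$ on $\overline{\B_3}$. Hence the maximum of $\sigma(\phi(x)-y\cdot x)$ over $\overline{G_l}$ is attained in $G_l$. So the equation $F(x)=y$ has a solution in each $G_l$.

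For $w\in\C^m$, let
\[
\mathcal N(w)=\sharp\{z\in\CB_3\,|\,F(z)=w,\ \det DF(z)\neq0\}\in[0,\infty].
\]
By the inverse function theorem, $\mathcal N$ is lower semicontinuous on $\C^m$. By Sard's theorem for the real map $F:\B_3\to\R^m$,
\begin{equation}\label{many}
\mathcal N(y)\geq L\qquad\mbox{for almost every }y\in[-\delta,\delta]^m.
\end{equation}

\medskip
\emph{Step 2. Averaging over real values.} Let $\mu_0$ be the normalized Lebesgue measure on the segment $[-\delta,\delta]\subset\C$. For $0<t\leq\delta$, let $\mu_t$ be its convolution with a smooth radial probability density supported in $\{|w|\leq t\}$. The products $\mu_t^{\otimes m}$ converge weakly to $\mu_0^{\otimes m}$ as $t\to0$. By lower semicontinuity and (\ref{many}),
\begin{equation}\label{avg}
L\leq\liminf_{t\to0}\int_{\C^m}\mathcal N\,d\mu_t^{\otimes m}.
\end{equation}

Let $U_t(w)=\int\log|w-\zeta|\,d\mu_t(\zeta)$. For $t>0$ this function is smooth and subharmonic, with $dd^cU_t=\mu_t$ and $U_t\geq U_0$. We have
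\[
U_0(w)\geq\frac1{2\delta}\int_{-\delta}^\delta\log|\xi|\,d\xi=\log\delta-1
\]
for all $w$, and $U_0(w)\geq\log(|w|/2)$ for $|w|\geq2\delta$. Consequently, uniformly in $t$,
\begin{equation}\label{pot}
\max\{\log|w|,\log\delta\}-2\leq U_t(w)\leq\log(|w|+2\delta).
\end{equation}

The functions $v_j=U_t\circ F_j$ are smooth and plurisubharmonic. The form $dd^cv_1\wedge\dots\wedge dd^cv_m$ is the pullback of $\mu_t^{\otimes m}$ by $F$. By the area formula,
\begin{equation}\label{area}
\int_{\C^m}\mathcal N\,d\mu_t^{\otimes m}=\int_{\CB_3}dd^cv_1\wedge\dots\wedge dd^cv_m.
\end{equation}

\medskip
\emph{Step 3. Bounds for the potentials.} By (\ref{pot}),
\begin{equation}\label{vj}
\|v_j\|_{L^\infty(\CB_4)}\leq C\log\frac2\epsilon,\qquad|v_1|\leq C+\big|\log|F_1|\big|\quad\mbox{in }\CB_4.
\end{equation}
There is a point of $\overline{\B_2}$ where $|\phi|\geq5e^{-N}$, and $\phi=0$ on $\partial\B_3$. Applying the mean value theorem in the $x_1$ direction, we find $a\in\B_3$ with $|F_1(a)|\geq ce^{-N}$.

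The function $\log(C/|F_1|)$ is nonnegative and superharmonic in $\CB_{10}$. Its mean over the ball $a+\CB_7$ is at most its value at $a$, which is at most $CN$. Since this ball contains $\CB_4$, we deduce from (\ref{vj}) that
\begin{equation}\label{v1}
\|v_1\|_{L^1(\CB_4)}\leq CN.
\end{equation}
The bounds (\ref{vj}) and (\ref{v1}) do not depend on $t$. Inserting them in (\ref{cln}), and using (\ref{avg}) and (\ref{area}), we obtain $L\leq CN(\log\frac2\epsilon)^{m-1}$.
\end{proof}

\section{Appendix}

Here we prove the two standard lemmas of Section 2.

\begin{proof}[Proof of Lemma \ref{ext}]
Following \cite{Zh}, we add two variables and set
\[
v(x,t,\tau)=e^{\alpha t}\cosh\big(\sqrt{\lambda-\alpha^2}\,\tau\big)u(x)\qquad\mbox{in }W=\Omega\times(-1,1)^2.
\]
This function is real and harmonic for the product metric, and $|v|\leq e^{C\Lambda}$. On $\partial\Omega\times(-1,1)^2$ it satisfies
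\[
\partial_\nu v+\partial_tv=0\quad\mbox{in the Robin case},\qquad v=0\quad\mbox{in the Dirichlet case}.
\]
Both boundary problems are regular elliptic, have analytic coefficients, and do not involve $\alpha$ or $\lambda$.

Fix one of the two problems. Let $X$ be the space of its bounded solutions in $W$ which are smooth up to $\partial\Omega\times(-1,1)^2$. By the Schauder estimates, $X$ is a Banach space with the supremum norm. Solutions of a regular elliptic boundary problem with analytic coefficients and analytic boundary are analytic up to the boundary; see \cite{MN} and \cite[Sections 6.6 and 6.7]{Mo}. Hence $X$ is the union of the sets
\[
X_k=\{v\in X\,|\,v(\cdot,0,0)|_{\Omega\cap\B_{1/k}}\mbox{ has a holomorphic extension to }\CB_{1/k}\mbox{ bounded by }k\},
\]
where $k$ runs over the large integers. These sets are convex and symmetric, and they are closed by Montel's theorem. By Baire's theorem, some $X_k$ contains a ball centered at $0$. Thus every $v(\cdot,0,0)$ with $v\in X$ extends to $\CB_{1/k}$ with the bound $C\sup_W|v|$. For the function $v$ above we have $v(\cdot,0,0)=u$, and the lemma follows.
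\end{proof}

\begin{proof}[Proof of Lemma \ref{cartan}]
We use Cartan's estimate \cite[Lecture 11, Theorem 4]{Lev}. Let $\varphi$ be holomorphic in $\{|\zeta|\leq2eR\}$, with $|\varphi(0)|=1$ and $|\varphi|\leq e^N$. Then for small $\eta>0$,
\[
|\varphi|\geq\Big(\frac{\eta}{15e^3}\Big)^N
\]
in $\{|\zeta|\leq R\}$, outside a union of discs whose radii have sum at most $\eta R$.

For a unit vector $\omega\in\R^n$, apply this with $R=2$ to $\varphi(\zeta)=f(a+\zeta\omega)/f(a)$, which is holomorphic for $|\zeta|<11$. It follows that the set $\{t\in[0,2]\,|\,|f(a+t\omega)|\leq\epsilon\}$ has length at most $C\epsilon^{1/N}$. Since $\B_1\subset a+\B_2$, integration in polar coordinates centered at $a$ finishes the proof.
\end{proof}

\end{document}
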